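# Severi varieties are rarely Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which Severi strata and Severi varieties are Cohen–Macaulay. First, a Severi stratum lying strictly between the discriminant and the $\delta$-constant stratum of a plane curve singularity is Cohen–Macaulay if and only if the singularity is a double point. Second, in degree at least 6, the Severi variety of $\delta$-nodal plane curves is Cohen–Macaulay if and only if $\delta\le1$. Third, in degree at least 10, its normalization is Cohen–Macaulay if and only if $\delta=0$. Finally, the normalization can fail to be Cohen–Macaulay even over a reduced curve, because of the cusp form of weight 12.

## 1. Introduction

Work over the complex numbers. In the projective space of plane curves of degree $d$, let $V_{d,\delta}$ be the closure of the set of irreducible curves with $\delta$ nodes and no other singularities. This *Severi variety* has dimension $3d+g-1$, where $g:=\binom{d-1}{2}-\delta\ge0$. Harris [9] proved it irreducible, and Diaz and Harris [3] described it in codimension 1. Much less is known about its deeper singularities.

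The local counterparts of the $V_{d,\delta}$ are the *Severi strata* $D(k)$ in the miniversal deformation of a plane curve singularity. The stratum $D(1)$ is the discriminant, a hypersurface. The smallest is the $\delta$-constant stratum. It was proved Cohen–Macaulay for $A_{2n}$ by Givental [6], and for $E_6$ and $E_8$ by Cadman, Mond and van Straten [2]. The latter authors also found the intermediate strata of $A_{2n}$ to be Cohen–Macaulay in every case they could compute. Their work leads to the question treated here: which Severi strata, and which Severi varieties, are Cohen–Macaulay?

Theorem (2.1) gives the answer for every intermediate stratum of every singularity. Such a stratum is Cohen–Macaulay exactly when the singularity is a double point. The positive half is deduced from a theorem of Etingof, Gorsky and Losev [4]. In all other cases, even Serre's condition $S_2$ fails.

Theorem (3.1) is the global analogue. If $\delta\ge2$, then $V_{d,\delta}$ is not $S_2$, except possibly for the rational quartics and quintics.

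These failures come from the way smooth branches meet, and normalization removes them. So the more serious question is whether the normalization of $V_{d,\delta}$ is Cohen–Macaulay, or better, has rational singularities. Our principal result, Theorem (4.1), says that for $\delta\ge1$ the answer is no, with finitely many exceptions. For $g\ge2$, the obstruction is an elliptic curve attached to a double cubic. For $g\le1$, it is a K3 surface attached to a double line. Consequently, these Severi varieties have no finite cover by a variety with quotient singularities.

One might suspect that multiple components are the only source of trouble. Theorem (5.1) shows otherwise: the normalization of $V_{11,44}$ is not Cohen–Macaulay over a general union of eleven concurrent lines.

Our answer is incomplete in three respects. We prove nothing about the $\delta$-constant stratum. We do not decide whether $V_{4,3}$ and $V_{5,6}$ are Cohen–Macaulay. And we leave undecided eleven normalizations, all of degree at most 9; they are listed in Example (4.5).

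Section 2 treats the strata, and Section 3, the varieties. Section 4 treats the normalizations, and Section 5, the eleven lines.

## 2. Severi strata

Let $C$ be a singular germ of a reduced plane curve, with $\delta$-invariant $\delta(C)$. In the base of its miniversal deformation, let $D(k)$ be the reduced locus of fibers whose $\delta$-invariants sum to at least $k$. We use the same notation for a multigerm. For the openness of versality and for deformations of parameterizations, see [8, Chap. II].

**Theorem (2.1).** *Assume $2\le k\le\delta(C)-1$. Then the following conditions are equivalent:*

(i) *$D(k)$ is Cohen–Macaulay;*

(ii) *$D(k)$ satisfies $S_2$;*

(iii) *$C$ has multiplicity 2.*

**Proof.** Plainly (i) implies (ii).

Assume (iii), and write $C$ as $y^2=x^n$. Its deformations are the curves $y^2=p(x)$, and $D(k)$ consists of the $p$ divisible by the square of a polynomial of degree $k$. So, up to a smooth factor, $D(k)=X/S_n$, where $X\subset\mathbf C^n$ is the union of the $S_n$-translates of the subspace
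$$x_1=x_2,\quad x_3=x_4,\quad\dots,\quad x_{2k-1}=x_{2k}.$$
This $X$ is Cohen–Macaulay for all $n$ and $k$ by [4, Prop. 3.11]; see also the introduction to [1]. Hence so is $X/S_n$, and (i) holds.

Finally, suppose $C$ has multiplicity at least 3. Its normalization is a union of discs. On it, the coordinates $x,y$ vanish along a common divisor of degree 3; say $x=hx_1$ and $y=hy_1$. Perturb $h$ so that it has three simple zeros, and add small general polynomials of high degree to $x_1$ and $y_1$. The new curve has an ordinary triple point, and otherwise only nodes. Deforming a parameterization preserves the total $\delta$-invariant, so there are $\delta(C)-3$ nodes.

By the openness of versality, we can keep the triple point and exactly $k-2$ nodes, and smooth the rest. At the resulting fiber, $D(k)$ is not $S_2$ by Lemma (2.3) below. Such fibers lie arbitrarily near $C$, and $S_2$ is an open condition. Thus (ii) fails. ∎

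**Lemma (2.2).** *Let $(V,o)$ be a reduced analytic germ in a manifold. Assume $V$ is a union of smooth germs $V_1,\dots,V_N$ of equal dimension, any two of which meet, as sets, in the same smooth divisor $\Delta$. Call $z\in\Delta$ split if the $N$ lines $T_zV_i/T_z\Delta$ are linearly independent. If a general point of $\Delta$ is split and $V$ satisfies $S_2$, then $o$ is split.*

**Proof.** Let $t_i$ be an equation of $\Delta$ in $V_i$, and extend it by zero over the other $V_j$. Then $t_i$ is regular off $\Delta$. Near a split point, $V$ is the product of $\Delta$ and the union of the coordinate axes of $\mathbf C^N$; so $t_i$ is regular there too. Thus $t_i$ is regular off a subset of codimension 2, and so everywhere by $S_2$.

The differential of $t_i$ at $o$ vanishes on $T_oV_j$ for $j\ne i$, but not on $T_oV_i$. Hence $o$ is split. ∎

**Lemma (2.3).** *In a versal deformation of a multigerm consisting of one ordinary triple point and $s\ge0$ nodes, $D(s+2)$ does not satisfy $S_2$.*

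**Proof.** Work in the plane $x_1+x_2+x_3=0$. The triple point $x_1x_2x_3=0$ has the miniversal deformation
$$(x_1+a)(x_2+a)(x_3+a)+\ell(x)+c=0,$$
where $a,c$ are scalars and $\ell$ is a linear form. The family is weighted homogeneous, so we may work with the whole affine cubics. They are smooth at infinity.

Set $v_1:=(2,-1,-1)$, and define $v_2,v_3$ by symmetry. A cubic lies in $D(2)$ if and only if it is reducible, so if and only if it contains an asymptote $x_i+a=0$. Hence $D(2)$ is the union of the three smooth surfaces
$$P_i:\quad \ell(v_j)=\ell(v_k),\quad c+a\ell(v_j)=0,\qquad\text{where }\{i,j,k\}=\{1,2,3\}.$$
Any two of them meet in the line $L$ where $\ell=0$ and $c=0$. Moreover, $L=D(3)$.

Let $\ell_i$ be the form with value 1 at $v_j$ and $v_k$. At the point $a$ of $L$, the line $TP_i/TL$ is spanned by $(\ell,c)=(\ell_i,-a)$. The only relation among the $\ell_i$ is $\ell_1+\ell_2+\ell_3=0$. So the three lines are independent if and only if $a\ne0$.

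The nodes contribute a factor $\mathbf C^s$ to the base. Up to a smooth factor, $D(s+2)$ is the union of the $P_i\times0$ and the products of $L$ with the $s$ coordinate axes. Now apply Lemma (2.2) with $\Delta:=L\times0$. ∎

**Remark (2.4).** The case $s=0$ of Lemma (2.3) is an elementary computation, and we do not claim it is new. The reason behind it is that the three lines lie in the 2-dimensional space $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the ideal of the triple point and $\mathfrak m^2$ is its conductor. The description of such tangent spaces by conductors is classical; see [3] and [16]. In the next section, the same reason applies to four lines in $\mathfrak m^2/\mathfrak m^3$.

## 3. Severi varieties

We use three standard facts; see [9] and [16].

- The nodes of a nodal plane curve can be smoothed independently (Severi).
- The irreducible curves of degree $d$ and geometric genus $g$ all lie in $V_{d,\delta}$, and so depend on at most $3d+g-1$ parameters (Zariski).
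- Every member of $V_{d,\delta}$ is the image cycle of a stable map of genus $g$, by stable reduction.

**Theorem (3.1).** *Assume $\delta\ge2$, and assume $g\ge1$ or $d\ge6$. Then $V_{d,\delta}$ fails to satisfy $S_2$ at some reduced curve. In particular, for $d\ge6$, the variety $V_{d,\delta}$ is Cohen–Macaulay if and only if $\delta\le1$.*

**Proof.** Since $V_{d,0}$ is a projective space and $V_{d,1}$ is a hypersurface, only the first assertion needs proof.

Suppose $g\ge1$; then $d\ge4$. Take lines $L_1,\dots,L_d$, with $L_1,L_2,L_3$ through a point $o$, but otherwise general. The forms of degree $d$ surject onto the sum of the Tjurina algebras of their union. Indeed, the cubic multiples of $L_4\cdots L_d$ vanish at all the nodes, and surject onto $\mathcal O_o/\mathfrak m^3$. And a suitable multiple of $\prod_{k\ne i,j}L_k$ vanishes at every node except $L_i\cap L_j$. Thus the family of all curves of degree $d$ is versal here.

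The number of nodes off $L_4$ is $\binom{d-1}2-3$, which is at least $\delta-2$. Keep $\delta-2$ of them and the triple point, and smooth all the other nodes. The resulting curve is irreducible, since every line has been joined to $L_4$. So, near this curve, $V_{d,\delta}$ is the preimage of $D(\delta)$ under a smooth map, and Lemma (2.3) applies.

Suppose now $g=0$ and $d\ge6$. Take irreducible rational nodal curves $A$ and $B$ of degrees 3 and $d-3$. Move $B$ by a general projective transformation carrying one of its nodes to the node $o$ of $A$. Then $\Gamma:=A+B$ has an ordinary quadruple point at $o$, and otherwise only nodes.

A stable map of genus 0 onto $\Gamma$ is obtained by gluing the normalizations of $A$ and $B$ at a pair $e$ of points with the same image. It is unramified and has no automorphisms. The space of stable maps is smooth there [5]. Its tangent space consists of the sections of the invertible normal sheaf of the map, and so injects into $H^0(\mathcal O_\Gamma(d))$. Hence, near $\Gamma$, the variety $V_{d,\delta}$ is a union of smooth branches $V_e$.

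Each $V_e$ contains, as a smooth divisor, the locus $\Delta$ of curves $A'+B'$ with $A'$ and $B'$ rational. Off $\Delta$, the branches are disjoint, because an irreducible rational curve determines its stable map. A general point of $\Delta$ is a nodal curve, and so is split.

Four of the pairs $e$ lie over $o$. Along such a $V_e$, every node of $\Gamma$ persists. Moreover, the local equation at $o$ remains a product of three factors, whose orders on $\Gamma$ are 2, 1, 1. So $T_\Gamma V_e$ lies in the space $W$ of sections of $\mathcal O_\Gamma(d)$ that vanish at the nodes and lie in $\mathfrak m^2$ at $o$.

The members of $W$ that lie in $\mathfrak m^3$ are adjoint to $\Gamma$. On the two normalizations, they give sections of line bundles of degrees $7$ and $3(d-3)-2$. So they form a space of dimension at most $3d-2$, which is $\dim\Delta$. Therefore
$$\dim W/T_\Gamma\Delta\le\dim\mathfrak m^2/\mathfrak m^3=3.$$
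Thus the four lines $T_\Gamma V_e/T_\Gamma\Delta$ are dependent, and Lemma (2.2) completes the proof. ∎

## 4. Normalizations

Let $Y_{d,\delta}$ be the normalization of $V_{d,\delta}$. In this section, we find holomorphic forms on the fibers of a birational model of $Y_{d,\delta}$, and convert them into local cohomology. We end with some examples in low degree.

**Theorem (4.1).** *Assume $\delta\ge1$.*

(i) *If $g\ge2$ and $d\ge6$, then $Y_{d,\delta}$ does not satisfy $S_3$.*

(ii) *If $g=0$ and $d\ge8$, or if $g=1$ and $d\ge10$, then $Y_{d,\delta}$ is not Cohen–Macaulay.*

*In particular, if $d\ge10$, then $Y_{d,\delta}$ is not Cohen–Macaulay, and its singularities are not rational.*

**Proof.** Set $V:=V_{d,\delta}$ and $Y:=Y_{d,\delta}$.

Consider (i). First, the nonreduced curves have codimension at least 3 in $V$. Indeed, let the reduced components of such a curve have degrees $d_i$ and geometric genera $g_i$. Then $\sum d_i\le d-1$. Also $\sum g_i\le g$, since the curve is the image of a stable map of genus $g$. So the number of parameters is at most
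$$\textstyle\sum(3d_i+g_i-1)\le3d+g-4.$$

In $V\times\operatorname{Sym}^\delta\mathbf P^2$, let $W$ be the closure of the set of pairs consisting of an irreducible $\delta$-nodal curve and its cycle of nodes. Then $W\to V$ is birational, and its fiber over a reduced curve is finite. Let $X\to W$ be a resolution, and $\pi:X\to Y$ the induced map.

Fix a smooth cubic $E$ and a union $R$ of $d-6$ general lines. Set $\Gamma:=2E+R$, and let $F\subset W$ be the reduced fiber over $\Gamma$. A point of $F$ is a cycle supported on the singular locus of $\Gamma$, which is the disjoint union of $E$ and a finite set. Choose an origin on $E$, and add up those points of the cycle that lie on $E$. We obtain a morphism
$$\sigma:F\to E.$$

We claim $\sigma$ takes infinitely many values. Let $E_t$ be a general pencil of cubics with $E_0=E$. For small $t\ne0$, the curve $E+E_t+R$ is nodal. Set aside one of the nine base points, and for each line of $R$, one of its intersections with $E$. Smoothing these nodes alone gives an irreducible curve of genus 2. So $\binom{d-1}2-2$ nodes remain, and this number is at least $\delta$.

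Choose $\delta$ of the remaining nodes, including $j$ base points where $1\le j\le8$. By Severi's theorem, the curve and the chosen nodes define a point of $W$. Let $t$ tend to 0. We obtain a point of $F$, whose cycle consists of the $j$ base points and of certain points of $E\cap R$ and nodes of $R$. As the pencil varies, the $j$ base points are general on $E$, while the other points range over a finite set. The claim follows.

Hence there is a smooth connected projective curve $Z$, mapping into the fiber of $X$ over $\Gamma$, on which $\sigma$ is nonconstant. It lies over a single point $y\in Y$. Let $\alpha\in H^1(F,\mathbf C)$ be the pullback of a nonzero class of type $(0,1)$ on $E$. Then $\alpha$ is nonzero on $Z$.

Extend $\alpha$ to an analytic neighborhood of $F$ in $W$, and pull it back to $X$. It defines a section $s$ of $R^1\pi_*\mathcal O_X$ near $y$, and $s\ne0$ by Lemma (4.2) below. However, if $y'\in Y$ lies over a reduced curve, then $\pi^{-1}y'$ has finite image in $W$. So $\alpha$ vanishes on $\pi^{-1}y'$, and $s$ vanishes near $y'$. Thus the support of $s$ has codimension at least 3, and (i) follows from Lemma (4.3)(i).

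Consider (ii). Let $\ell,\ell_1,\dots,\ell_5$ be general lines. Let $R$ be a general irreducible nodal curve of degree $d-7$ and genus $g$; it exists by the hypothesis on $d$. Set
$$\Gamma:=2\ell+\ell_1+\dots+\ell_5+R.$$
Let $M$ be the coarse space of stable maps of degree $d$ and genus $g$, and $F$ its reduced fiber over $\Gamma$.

The source of any $f\in F$ consists of the normalization of $R$ with rational trees attached. Since $g\le1$, we have $H^1(f^*\mathcal O(1))=0$, and so $H^1(f^*T_{\mathbf P^2})=0$. Thus $f$ is unobstructed, and the nodes of its source can be smoothed independently. Restrict everything over a small neighborhood of $\Gamma$. Then $M$ has quotient singularities. Since $\Gamma$ has a reduced component, every map with smooth source is birational onto its image. We obtain a proper birational map $\pi:M\to Y$.

This map contracts no divisor. Indeed, a map with smooth source is determined by its image. At a general point of a boundary divisor, the source has two components, and they map birationally onto distinct curves. Such a point too is isolated in its fiber.

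Let $t_1,\dots,t_5$ be the points $\ell\cap\ell_i$, and let $t_6$ be a point of $\ell\cap R$. Take a double cover $\mathbf P^1\to\ell$ and a point $p_i$ over each $t_i$. Attach $\ell_1,\dots,\ell_5$ and the normalization of $R$ at the $p_i$. The resulting stable maps form an open subset of $F$, since none of their nodes can be smoothed without changing the image.

In an affine coordinate $t$ on $\ell$, write the cover as $w^2=q(t)$ with $\deg q\le2$, and write $p_i=(t_i,w_i)$. The cover and its six points are determined by $(w_1:\dots:w_6)\in\mathbf P^5$. By Lagrange interpolation, $q$ exists if and only if
$$\sum_{i=1}^6\frac{t_i^{\,r}\,w_i^2}{\prod_{k\ne i}(t_i-t_k)}=0\qquad\text{for }r=0,1,2.$$
All the maximal minors of the matrix of coefficients are nonzero. So these three quadrics meet in a smooth surface, a K3 surface. Thus a nonempty open subset $S^0$ of $F$ is isomorphic to an open subset of a K3 surface.

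Let $Z$ be a resolution of the closure of $S^0$ in $F$ that is an isomorphism over $S^0$. Take a nonzero class of type $(0,2)$ on $Z$. It vanishes on $Z-S^0$, which has dimension at most 1. So it comes from $H^2_c(S^0,\mathbf C)$, and hence from $H^2(F,\mathbf C)$. By Lemma (4.2), $R^2\pi_*\mathcal O_M\ne0$. So (ii) follows from Lemma (4.3)(ii).

The last assertion follows, because rational singularities are Cohen–Macaulay. ∎

The next two lemmas are standard. For the first, compare Namikawa [12, Lem. 1.2].

**Lemma (4.2).** *Let $\pi:X\to Y$ be a proper map of varieties, $y\in Y$ a point, and $\alpha\in H^i(\pi^{-1}y,\mathbf C)$ a class. Let $Z$ be a smooth projective variety mapping to $\pi^{-1}y$. If the pullback of $\alpha$ to $Z$ has a nonzero component of type $(0,i)$, then $\alpha$ has nonzero image in the analytic stalk $(R^i\pi_*\mathcal O_X)_y$.*

**Proof.** By proper base change, $H^i(\pi^{-1}y,\mathbf C)=(R^i\pi_*\mathbf C)_y$. The composition
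$$(R^i\pi_*\mathbf C)_y\to(R^i\pi_*\mathcal O_X)_y\to H^i(Z,\mathcal O_Z)$$
sends $\alpha$ to the component in question. ∎

**Lemma (4.3).** *Let $\pi:X\to Y$ be a proper birational map of normal varieties.*

(i) *If $X$ is smooth, and if $R^1\pi_*\mathcal O_X$ has a nonzero local section supported on a closed algebraic subset of codimension at least 3, then $Y$ does not satisfy $S_3$.*

(ii) *If $X$ has quotient singularities, if $\pi$ contracts no divisor, and if $Y$ is Cohen–Macaulay, then $R^i\pi_*\mathcal O_X=0$ for $i>0$.*

**Proof.** Consider (i). Forming the subsheaf of sections with given support commutes with analytification. So we may assume the section $s$ is algebraic. Replace $Y$ by the spectrum of its local ring at a generic point $y$ of the support of $s$. Then $\dim Y\ge3$ and $s\in H^1(X,\mathcal O_X)$.

The dual form of Grauert–Riemenschneider vanishing [10, Prop. 2.2] says that $H^i_{\pi^{-1}y}(X,\mathcal O_X)=0$ for $i<\dim Y$. So $s$ remains nonzero on $X-\pi^{-1}y$. But $s$ vanishes locally over $Y-y$. By the Leray sequence, it comes from $H^1(Y-y,\mathcal O_Y)=H^2_y(\mathcal O_Y)$. Hence the depth at $y$ is 2.

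Consider (ii). Since $\pi$ contracts no divisor, $\pi_*\omega_X=\omega_Y$. Since $X$ has rational singularities, $R^i\pi_*\omega_X=0$ for $i>0$. So duality yields
$$R\pi_*\mathcal O_X=R\mathcal Hom(\omega_Y,\omega_Y)=\mathcal O_Y.\qquad∎$$

**Corollary (4.4).** *In the cases of Theorem (4.1), there is no finite surjective map onto $V_{d,\delta}$ from a normal Cohen–Macaulay variety.*

**Proof.** Such a map would factor through a finite map $h:X\to Y_{d,\delta}$. The trace makes the structure sheaf of $Y_{d,\delta}$ a direct summand of $h_*\mathcal O_X$. So $Y_{d,\delta}$ would be Cohen–Macaulay. ∎

**Example (4.5).** Some restriction on $d$ is necessary.

First, take $\delta=1$ and $d\ge3$, and use the Kempf–Weyman method [15]. The pairs consisting of a curve and one of its singular points form a smooth variety $X$. The map $\pi:X\to Y_{d,1}$ is birational, contracts no divisor, and has fibers of dimension at most 1. Resolve $\mathcal O_X$ by the Koszul complex of the three partial derivatives.

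It follows that, on the space of curves, the fiber of $R^1\pi_*\mathcal O_X$ at a form $G$ is dual to the space of triples of forms of degree $d-4$ whose cross product with $\nabla G$ vanishes. This space is zero if $d=3$. It is nonzero if $d\ge4$ and $G=x^d$. So $Y_{3,1}$ has rational singularities, whereas $Y_{d,1}$ is not Cohen–Macaulay for $d\ge4$, although $V_{d,1}$ is.

Next, take $g=0$. On the space $M$ of stable maps, let $H$ be the pullback of the hyperplane class, and $D_i$ the boundary divisor where the degree splits as $i+(d-i)$. Pandharipande's formula [13] reads
$$K_M+\sum_{1\le i\le d/2}\Bigl(2-\frac{3i(d-i)}{2d}\Bigr)D_i=-\frac{3(d+1)}{2d}\,H.$$
The coefficients on the left are $7/8$ and $1/2$ for $d=4$, and are $4/5$ and $1/5$ for $d=5$. On the smooth stack, the boundary has normal crossings. So the pair is Kawamata log terminal, and its log canonical class is trivial over $Y_{d,\delta}$. The relative Kawamata–Viehweg theorem gives $R^i\pi_*\mathcal O_M=0$ for $i>0$; see [11]. Thus $Y_{4,3}$ and $Y_{5,6}$ have rational singularities.

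The normalizations that remain undecided are those with $g=1$ and $4\le d\le9$, those with $g=0$ and $d=6,7$, and those with $d=5$ and $g=2,3,4$.

## 5. Eleven concurrent lines

The curves used in Section 4 are nonreduced. In this section, we give a reduced example. It rests on the classical fact that the cusp form of weight 12 defines a nonzero holomorphic 11-form on $\overline M_{1,11}$. Graber and Pandharipande [7] used the same form to construct nontautological classes.

**Theorem (5.1).** *The normalization $Y_{11,44}$ of the Severi variety of curves of degree 11 and genus 1 fails to be Cohen–Macaulay at a point over a general union of eleven concurrent lines.*

**Proof.** Fix eleven general points $(u_i:v_i)$ on the line at infinity, and set $G_{11}:=\prod(v_ix-u_iy)$. Let $V'$ be the set of members of $V_{11,44}$ whose affine equation has the form
$$G_{11}+G_{10}+\dots+G_0,\qquad\text{where }G_j\text{ is a form of degree }j.$$
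Thus $V'$ is a general fiber of the map that sends a curve to its divisor at infinity. So the irreducible curves of genus 1 are dense in $V'$.

These curves arise as follows. Take $(E,p_1,\dots,p_{11})\in M_{1,11}$ and a nonzero differential $\omega$ on $E$. Take nonzero scalars $r_i$ with $\sum r_iu_i=\sum r_iv_i=0$. Then there are functions $x$ and $y$, unique up to additive constants, such that $x\omega$ and $y\omega$ have only simple poles, at the $p_i$, with residues $r_iu_i$ and $r_iv_i$. They map $E$ birationally onto a member of $V'$. Hence $V'$ is irreducible of dimension $11+9+2=22$, and it dominates $M_{1,11}$.

Translations act freely on $V'$. Requiring $G_{10}$ to lie in a fixed complement of the span of the two partials of $G_{11}$ defines a slice $K$, and $V'=\mathbf C^2\times K$. Under the homotheties, $K$ is a weighted cone of dimension 20 with vertex $G_{11}$. Let $A$ be the normalization of its graded ring, and set $P:=\operatorname{Proj}A$.

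A general fiber of a map from a normal variety is normal. So the preimage of $V'$ in $Y_{11,44}$ is $\mathbf C^2\times\operatorname{Spec}A$. Suppose $Y_{11,44}$ is Cohen–Macaulay over $G_{11}$. Then so is $A$ at its vertex $\mathfrak m$, and therefore
$$H^{11}(P,\mathcal O_P)=H^{12}_{\mathfrak m}(A)_0=0.\tag{5.1.1}$$

Let $Q\subset P\times\overline M_{1,11}$ be the closure of the graph of the moduli map, and let $U\subset Q$ be the preimage of $M_{1,11}$. We claim $U\to P$ has finite fibers.

By stable reduction, a point of $U$ is represented by an 11-pointed stable map onto a curve $\Gamma\in K$ other than the vertex. Since $\Gamma$ is smooth at infinity and transverse to the line there, the degree of each subcurve of the source equals the number of its marked points. The stabilization of the source is smooth. So the source is a smooth curve $E$ of genus 1 with some lines attached, each carrying one marked point.

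If $E$ were contracted, then $\Gamma$ would consist of eleven concurrent lines, and so would be the vertex. Hence $E$ is the normalization of a component of $\Gamma$. Each of its eleven special points maps either to infinity or to a singular point of $\Gamma$. So $\Gamma$ leaves only finitely many possibilities, and the claim holds. Since $P$ is normal, $U\to P$ is an open embedding by Zariski's Main Theorem.

Let $\alpha\in H^{11}(\overline M_{1,11},\mathbf C)$ be a nonzero class of type $(0,11)$. The boundary has dimension 10, so its cohomology has no part of that type [14, Thm. 5.39]. Hence $\alpha$ lifts to $H^{11}_c(M_{1,11},\mathbf C)$. Pull the lift back along the proper map $U\to M_{1,11}$, and extend it by zero to a class $\alpha_P\in H^{11}(P,\mathbf C)$.

Finally, let $Z\to Q$ be a projective resolution. On $Z$, the pullbacks of $\alpha_P$ and $\alpha$ agree. Since $Z$ surjects onto $\overline M_{1,11}$, this common pullback is nonzero of type $(0,11)$. So $\alpha_P$ has nonzero image in $H^{11}(Z,\mathcal O_Z)$, and hence in $H^{11}(P,\mathcal O_P)$. This contradicts (5.1.1). ∎
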